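# Bender–Knuth involutions, the Givental potential, and ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all invariants of the group generated by the birational Bender–Knuth involutions on positive Gelfand–Tsetlin patterns. They are the shape, the weight up to permutation, and the Givental potential. For every shape and every non-constant weight, the group is ergodic on every level set of the potential. An analogous theorem is proved for the positive geometric crystals of all simply laced simple groups of rank at least 3. We also disprove the Coxeter presentation conjectured by Berenstein and Kirillov in their work on domino tableaux.

## 0. Introduction

The Bender–Knuth involutions $t_1,\dots,t_{n-1}$ [1] generate the classical symmetries of Young tableaux: promotion, evacuation, and the Lascoux–Schützenberger action of $S_n$. Kirillov and Berenstein [13] studied the group they generate on Gelfand–Tsetlin patterns. In [3] a computation in this group gives a bijection between domino tableaux and self-evacuating tableaux.

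The $t_i$ have subtraction-free birational lifts [12], [17]. These act on the set $X_n$ of triangular arrays $(x_{ij})_{1\le j\le i\le n}$ of positive real numbers, and generate a group $G_n$. The group fixes the shape $\lambda$, permutes the weight $\beta$, and preserves the potential of Givental [9],

$$W=\sum_{1\le j\le i<n}\Big(\frac{x_{ij}}{x_{i+1,j}}+\frac{x_{i+1,j+1}}{x_{ij}}\Big).\tag{0.1}$$

For the invariance of such potentials under local moves see [18]. We prove that nothing else is preserved.

**Theorem 0.1.** *Let $n\ge4$. Every $G_n$-invariant measurable function on $X_n$ agrees almost everywhere with a function of $\lambda,\beta,W$. The field of invariant rational functions is generated by $\lambda_1,\dots,\lambda_n$, the symmetric polynomials in $\beta$, and $W$.*

Theorem 1.2 is more precise, since it treats each individual level set.

On tableaux, the group generated by the $t_i$ is a quotient of the cactus group [7], whose action on crystals is the monodromy of Bethe vectors [11]. Its relations are studied in [7], [8], and its orbits on standard tableaux in [15]. Invariants of the cactus action for $\mathfrak{sl}_2$ were found in [4]. We know of no earlier determination of the invariants of $G_n$. Theorem 0.1 is an analogue of Goldman's theorem on mapping class groups [10].

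The main point is that $G_4$ contains an element which behaves like a Dehn twist. It is the commutator of $(t_1t_2)^3$ with a factor of the involution $\sigma_2$ of [3]. It rotates the curves of an explicit fibration, and a computation at infinity shows that it has infinite order on each level set with $\beta_2\ne\beta_4$. The method of deducing ergodicity from twists is due to Goldman [10] and, for K3 surfaces, to Cantat [5].

Our second result, Theorem 1.5, extends the description of measurable invariants to the geometric crystals [2] of types $A$, $D$ and $E$.

We do not classify the orbits on tableaux themselves. In fact the piecewise-linear analogue of Theorem 0.1 is false, as we show at the end of Section 1.

Section 1 states the results and reduces Theorem 1.2 to the case $n=4$. Section 2 contains the remaining proofs. The Appendix recalls the facts about geometric crystals that we use.

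## 1. Main results

The *shape* of $x\in X_n$ is its row $\lambda=(x_{n1},\dots,x_{nn})$. Its *weight* is given by $\beta_i=\prod_jx_{ij}/\prod_jx_{i-1,j}$. For $i<n$ put

$$A_{ij}=\frac1{x_{i+1,j}}+\frac1{x_{i-1,j-1}},\qquad B_{ij}=x_{i+1,j+1}+x_{i-1,j},$$

omitting terms outside the triangle. The involution $t_i$ changes only the $i$-th row, by

$$x_{ij}\mapsto \frac{B_{ij}}{A_{ij}\,x_{ij}}.\tag{1.1}$$

Replacing $(+,\times)$ by $(\max,+)$ gives the usual Bender–Knuth involution.

The terms of $W$ containing $x_{ij}$ are $A_{ij}x_{ij}$ and $B_{ij}/x_{ij}$. The involution $t_i$ exchanges these two expressions, so it preserves $W$. Multiplying (1.1) over $j$ shows that it exchanges $\beta_i$ and $\beta_{i+1}$. It also preserves $\Omega=\bigwedge d\log x_{ij}$ up to sign.

**Proposition-Definition 1.1.** *Let $n\ge4$ and $\prod\lambda_i=\prod\beta_i$. Denote by $X(\lambda,\beta)$ the set of arrays of shape $\lambda$ and weight $\beta$. If $c$ exceeds the minimum of $W$ on this set, then*

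$$\mathcal S(\lambda,\beta,c)=\{x\in X(\lambda,\beta):W(x)=c\}$$

*is an analytic sphere of dimension $\binom{n-1}2-1$. The group $G_n$ acts on the union $\widehat{\mathcal S}(\lambda,\beta,c)$ of these spheres over all permutations of $\beta$. It preserves the finite measure induced there by $\Omega$.*

Indeed, in logarithmic coordinates $X(\lambda,\beta)$ is an affine space, and $W$ is strictly convex on it. It is also proper, because a bound on $W$ bounds each row from both sides in terms of the next one. Convexity will always refer to logarithmic coordinates.

**Theorem 1.2.** *Let $n\ge4$, and suppose that the $\beta_i$ are not all equal. Then $G_n$ acts ergodically on every $\widehat{\mathcal S}(\lambda,\beta,c)$.*

**Remark.** We leave the case of constant $\beta$ open.

The proof is by induction on $n$. Its base is the following lemma, proved in Section 2.

**Lemma 1.3.** *Theorem 1.2 holds for $n=4$.*

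*Proof of Theorem 1.2.* Let $n\ge5$, and let $f$ be a bounded invariant Borel function. The group permutes the spheres transitively. So we may assume $\beta_1\ne\beta_2$, and it is enough to show that $f$ is almost everywhere constant on $\mathcal S=\mathcal S(\lambda,\beta,c)$.

Denote rows $n-1$ and $n-2$ by $\mu$ and $\kappa$. The products $\prod\mu_j$ and $\prod\kappa_j$ are fixed. Let $O$ be the projection of $\{W<c\}\subset X(\lambda,\beta)$ to the variables $(\mu,\kappa)$. It is open and convex. Since $n\ge5$, at least one further coordinate remains. Hence, outside a null set, $\mathcal S$ maps onto $O$ by a submersion.

For almost every $\mu$ that occurs, the slice of $\mathcal S$ with this $\mu$ is a level sphere in $X_{n-1}$ with non-constant weight. By induction, $f=F(\mu)$ almost everywhere on $\mathcal S$. Likewise $f=F'(\mu)$ almost everywhere on $t_{n-1}\mathcal S$. Thus

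$$F(\mu)=F'(\tilde\mu(\mu,\kappa))\quad\text{almost everywhere on }O,\tag{1.2}$$

where $\tilde\mu$ is the image of $\mu$ under (1.1).

Put $p_j=\kappa_j/(\kappa_j+\lambda_{j+1})$. Formula (1.1) gives

$$d\log\tilde\mu_j=-d\log\mu_j+p_j\,d\log\kappa_j+(1-p_{j-1})\,d\log\kappa_{j-1},$$

with undefined terms omitted. Set

$$\partial_j=\frac{\partial}{\partial\log\mu_j},\qquad \delta_j=\frac{\partial}{\partial\log\kappa_j},\qquad v_j=p_j\partial_j+(1-p_j)\partial_{j+1}.$$

The vector field $\delta_j-\delta_k+v_j-v_k$ is tangent to $O$ and annihilates $\tilde\mu$. By (1.2), we have $(v_j-v_k)F=0$ in the sense of distributions.

The row $\kappa$ has at least three entries, so for each $j$ we can choose $k,l$ with $j,k,l$ distinct. Applying $\delta_j-\delta_l$ to the last equation gives

$$p_j(1-p_j)(\partial_j-\partial_{j+1})F=0,\qquad j=1,\dots,n-2.$$

Therefore $F$ is constant on its convex domain. Theorem 1.2 is proved.

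**Corollary 1.4.** *Theorem 0.1 holds. Moreover, under the assumptions of Theorem 1.2, almost every orbit in $\widehat{\mathcal S}(\lambda,\beta,c)$ is dense.*

We now pass to other types. Let $X$ be the positive geometric crystal of a simply laced simple group of rank at least 3. It carries a highest weight $\operatorname{hw}$, a weight $\operatorname{wt}$, and a potential $W$ (see the Appendix).

For each Dynkin subdiagram $J$ of type $A_3$, the crystal $X$ decomposes into *$J$-leaves*. Each leaf is identified with the set of arrays in $X_4$ of a fixed shape, so $G_4$ acts on it. Let $\Gamma$ be the group generated by these actions for all $J$. It preserves $\operatorname{hw}$ and $W$, and acts on $\operatorname{wt}$ through the Weyl group. Since $G_4$ is generated by partial evacuations, $\Gamma$ is the geometric counterpart of a subgroup of the cactus group.

**Theorem 1.5.** *Every $\Gamma$-invariant measurable function on $X$ agrees almost everywhere with a function of $\operatorname{hw}$, $\operatorname{wt}$ and $W$.*

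Finally we return to tableaux. Let $s_i$ be the Lascoux–Schützenberger involutions, and let $\Sigma_n$ be generated by $\sigma_i=t_is_{i-1}s_{i+1}t_i$, $2\le i\le n-2$. The remark after Theorem 1.6 of [3] conjectures that the Coxeter relations found there present $\Sigma_n$.

**Proposition 1.6.** *The group $\Sigma_n$ is isomorphic to the group of even permutations in $S_{\lceil n/2\rceil}\times S_{\lfloor n/2\rfloor}$. Hence the conjecture is false for $n\ge6$.*

*Proof.* We use Theorem 1.5 and formulas (2.1), (2.5) of [3]. They say that the $s_i$ satisfy the relations of $S_n$, that $s_it_j=t_js_i$ for $|i-j|>1$, and that

$$a_i:=t_is_{i-1}t_i=t_{i-1}s_it_{i-1},\qquad 2\le i\le n-1.$$

Thus $\sigma_i=a_ia_{i+1}=a_{i+1}a_i$. For $j\ge i+2$, conjugation by $t_{i-1}t_j$ takes $(a_i,a_j)$ to $(s_i,s_{j-1})$. So $(a_ia_{i+2})^3=1$, and all other pairs commute. These are the Coxeter relations of the transpositions $(i-1,i+1)$, by which the $a_i$ act on weights.

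The $a_i$ therefore generate $S_{\lceil n/2\rceil}\times S_{\lfloor n/2\rfloor}$, and the $\sigma_i$ generate its even subgroup. In the conjectured presentation, $\sigma_2,\sigma_3,\sigma_4$ generate the infinite Coxeter group of type $\widetilde A_2$. Proposition 1.6 is proved.

**Remark.** The tropical counterpart of $W$ is, up to sign, the least slack in the Gelfand–Tsetlin inequalities (compare the border thickness of [4]). But tableaux have further invariants.

Suppose that $\beta_i\ge|\lambda|-\lambda_1$ for all $i$. Then the part $\bar T$ of a tableau below its first row lies entirely under letters 1, and it can be any tableau of its shape in the letters $2,\dots,n$. The involution $t_1$ fixes $\bar T$, and the other $t_i$ act on it by Bender–Knuth involutions. So the weight of $\bar T$, up to permutation, is an additional invariant on a full-dimensional cone of patterns.

## 2. Proof of Lemma 1.3, Theorem 1.5 and related results

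We begin with formulas for $n=4$. Write rows 3 and 2 as $(\mu_1,m,\mu_3)$ and $(\kappa_1,\kappa_2)$. Then

$$\kappa_1\kappa_2=\beta_1\beta_2,\qquad \mu_1m\mu_3=M:=\beta_1\beta_2\beta_3,$$

so $\kappa_1,\mu_1,m$ are coordinates on $X(\lambda,\beta)$. Group the twelve terms of (0.1) as

$$W=Y+Y'+H+K+R,\tag{2.1}$$

where $R=m/\lambda_2+\lambda_3/m$ and

$$Y=\frac{\kappa_1}{\mu_1}+\frac{\mu_3}{\kappa_2}=\frac{\kappa_1(m+\beta_3)}{\mu_1m},$$

$$Y'=\frac{m+\beta_1}{\kappa_1}+\frac{\kappa_2}m+\frac{\kappa_2}{\beta_1}=\frac{(m+\beta_1)(m+\beta_2)}{\kappa_1m},$$

$$H=\frac{\mu_1}{\lambda_1}+\frac{\lambda_4}{\mu_3}=\mu_1P(m),\qquad P(m)=\frac1{\lambda_1}+\frac{\lambda_4m}M,$$

$$K=\frac{\lambda_2}{\mu_1}+\frac{\mu_3}{\lambda_3}=\frac{Q(m)}{\mu_1},\qquad Q(m)=\lambda_2+\frac M{\lambda_3m}.$$

In particular,

$$YY'=\frac{(m+\beta_1)(m+\beta_2)(m+\beta_3)}{\mu_1m^2}.\tag{2.2}$$

By (1.1), $t_1$ preserves $Y$ and $Y'$, while $t_2$ exchanges them. Also $H\circ t_3=K+Y$, and $t_3$ acts on $m$ by

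$$m\mapsto\frac{\lambda_2(\lambda_3\kappa_1+\beta_1\beta_2)}{m(\lambda_2+\kappa_1)}.\tag{2.3}$$

Define

$$\iota=(t_1t_2)^3,\qquad s=t_1t_2t_1t_2t_1,\qquad a=t_3st_3,\qquad \tau=\iota a\iota a.$$

Here $s$ and $a$ are the birational versions of $s_2$ and $a_3$. They have the following properties.

- The element $\iota$ fixes $\beta$ and row 3, and exchanges $Y$ and $Y'$.
- The element $s$ fixes $Y$ and row 3, and exchanges $\beta_2$ and $\beta_3$. So it multiplies $\kappa_1$ by $(m+\beta_3)/(m+\beta_2)$.
- Since $s$ preserves $K+Y$, the element $a$ preserves $H$. It exchanges $\beta_2$ and $\beta_4$.

Consequently $\tau$ preserves each sphere $\mathcal S(\lambda,\beta,c)$ and the function $H$ on it. Being a square, it also preserves the area form induced by $\Omega$.

**Lemma 2.1.** *Let $n\ge4$ and $m=x_{32}$. In the complexification of $X(\lambda,\beta)$, the hypersurface $W=c$ is irreducible outside $m=-\beta_3$. If $\beta_3\notin\{\beta_1,\beta_2\}$, it is irreducible.*

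*Proof.* Formula (2.1) holds for every $n\ge4$ if $P,Q,R$ are allowed to depend on coordinates $z$ for rows $4,\dots,n-1$. Regard $W-c$ as a Laurent polynomial in $\kappa_1$ over $\mathbb C(m,z)[\mu_1^{\pm1}]$.

The coefficients of $\kappa_1$ and $\kappa_1^{-1}$ are monomials in $\mu_1$. A nontrivial factorization would therefore make the middle coefficient a sum of at most two monomials in $\mu_1$. But this coefficient is $P\mu_1+(R-c)+Q\mu_1^{-1}$, which has three.

Hence exactly one irreducible factor involves $\kappa_1$ or $\mu_1$. Any other factor divides both $m+\beta_3$ and $(m+\beta_1)(m+\beta_2)$. Lemma 2.1 is proved.

**Lemma 2.2.** *Let $n=4$ and $\beta_2\ne\beta_4$. No positive power of $\tau$ is the identity on a nonempty open subset of $\mathcal S(\lambda,\beta,c)$.*

*Proof.* Consider points of the surface $W=c$ over $\mathbb R((\varepsilon))$ at which $\mu_1$ has order $-1$, and $m$ has order $0$ with constant term $\bar m>0$. Say that such a point has *type $+$* if $\kappa_1$ has order $-2$, and *type $-$* if $\kappa_1$ has order $1$.

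Points of type $+$ exist. Take $m=1$ and $\mu_1=\varepsilon^{-1}$. By (2.1) and (2.2), the sum $Y+Y'$ must be a given series of order $-1$, and the product $YY'$ a given series of order $1$. The resulting quadratic equation has a root $Y$ of order $-1$.

By (2.2), $\iota$ exchanges the two types and preserves $\bar m$. By (2.3), $t_3$ sends $\bar m$ to $\lambda_2\lambda_3/\bar m$ if $\kappa_1$ has negative order, and to $\beta_1\beta_2/\bar m$ if $\kappa_1$ has positive order. Here $\beta$ is the weight of the point to which $t_3$ is applied.

Neither $t_3$ nor $s$ changes the order of $\kappa_1$. Since $a$ preserves $H$, it preserves the order of $\mu_1$. Thus $a$ preserves both types, and acts by

$$\bar m\mapsto\bar m\quad\text{on type }+,\qquad\qquad \bar m\mapsto\frac{\beta_4}{\beta_2}\,\bar m\quad\text{on type }-.$$

The first application of $a$ in $\tau$ exchanges $\beta_2$ and $\beta_4$. So $\tau$ preserves type $+$ and multiplies $\bar m$ by $\beta_2/\beta_4$. Every map used is regular at the point where it is applied, since $m+\beta_i$, $\lambda_2+\kappa_1$ and $\lambda_3+\kappa_2$ stay nonzero.

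Suppose that $\tau^k$ is the identity on an open subset of the real sphere. By Lemma 2.1 this subset is Zariski dense in the part of the surface where $m\ne-\beta_3$. So $\tau^k$ fixes our point of type $+$. This gives $(\beta_2/\beta_4)^k=1$, a contradiction. Lemma 2.2 is proved.

**Lemma 2.3.** *If $\beta_2\ne\beta_4$, every bounded measurable $\tau$-invariant function on $\mathcal S(\lambda,\beta,c)$ is annihilated, as a distribution, by the Hamiltonian vector field of $H$.*

*Proof.* The function $H$ is non-constant and has finitely many critical values. The complement of its critical levels is a finite union of annuli, fibred by level circles. Some power of $\tau$ preserves each annulus.

This power commutes with the Hamiltonian flow. Hence it rotates the circle $H=h$ by a fraction $\rho(h)$ of the period, and $\rho$ is analytic. By Lemma 2.2, $\rho$ is not a rational constant. So it is irrational for all but countably many $h$, and the function is almost everywhere constant on almost every circle. Lemma 2.3 is proved.

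**Proof of Lemma 1.3.** Some value occurs at most twice in $\beta$. We may therefore order $\beta$ so that $\beta_2\notin\{\beta_3,\beta_4\}$. Then Lemma 2.3 applies both to $\mathcal S=\mathcal S(\lambda,\beta,c)$ and to $t_3\mathcal S$. It follows that a bounded $G_4$-invariant function $f$ is annihilated on $\mathcal S$ by the Hamiltonian fields of

$$H,\qquad H'=H\circ t_3=K+Y,\qquad H''=H'\circ\iota=K+Y'.$$

We claim that the map $(H,H',H'')$ has finite fibres on $\mathcal S$. On the fibre over $(h,h',h'')$ we have

$$\mu_1=h/P(m),\qquad K=k(m):=P(m)Q(m)/h,\qquad Y=h'-k(m).$$

So a point of the fibre is determined by $m$. If the fibre were infinite, (2.2) would give the identity

$$(h'-k(m))(h''-k(m))=\frac{P(m)(m+\beta_1)(m+\beta_2)(m+\beta_3)}{hm^2}.$$

The right side is positive for all $m>0$. But $h'-k(m)$ is positive at points of the fibre and tends to $-\infty$ as $m\to\infty$, so it has a positive zero. This contradiction proves the claim.

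Hence the three fields span the tangent plane outside a closed semialgebraic set of dimension at most one. This set consists of finitely many points and analytic arcs, and $f$ is locally constant almost everywhere off it.

On each arc one of $H,H',H''$ is non-constant. Its Hamiltonian field crosses the arc transversally at all but finitely many points, so $f$ takes the same value on both sides. Thus $f$ is almost everywhere constant on the complement of a finite subset of $\mathcal S$. Lemma 1.3 is proved.

**Proof of Corollary 1.4.** The assertion on measurable functions follows from Theorem 1.2 and Fubini's theorem. Almost every orbit is dense because the measure is ergodic and has full support.

An invariant rational function is constant on almost every real sphere. By Lemma 2.1, it is then constant on the general complex fibre of $(\lambda,\beta,W)$, and this fibre is irreducible. So the function lies in $\mathbb C(\lambda,\beta,W)$. The group $G_n$ acts on this field by permuting $\beta$. Corollary 1.4 is proved.

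**Proof of Theorem 1.5.** Fix a highest weight $h$ and work on $X(h)=\operatorname{hw}^{-1}(h)$. Let $E_i$ be the vector field generating the flow $e_i^c$.

For a subdiagram $J$, let $D_J$ be the distribution of vectors that are tangent to the $J$-leaves and annihilate $\operatorname{wt}$. For an edge $ij$ it has rank one, and we choose an analytic field $Z_{ij}$ spanning it. From now on $J$ denotes a subdiagram of type $A_3$, so that $D_J$ has rank three.

We shall use the following observation.

($*$) *For each node $k$ and edge $ij$, all the fields $(\operatorname{ad}E_k)^pZ_{ij}$, $p\ge0$, are sections of a single $D_J$.*

Indeed, if $\{i,j,k\}\subset J$ for some $J$, then the flow of $E_k$ preserves $D_J$. Otherwise $E_k$ commutes with $E_i$ and $E_j$, and its flow preserves $D_{ij}$.

*Step 1: a computation in type $A_3$.* Write $J=\{1,2,3\}$, and represent a point of a $J$-leaf by a lower triangular $4\times4$ matrix $g$. On a weight fibre of the leaf, the diagonal $\beta$ and the lower left corner minors $\Delta_1,\Delta_2,\Delta_3$ are constant. Put

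$$d=g_{31},\quad D=g_{21}g_{32}-\beta_2g_{31},\qquad d'=g_{42},\quad D'=g_{32}g_{43}-\beta_3g_{42}.$$

The field $Z_{12}$ annihilates $d,D$, and $Z_{23}$ annihilates $d',D'$. Expanding the minors gives

$$\Delta_2=dd'-g_{32}\Delta_1,\qquad DD'=g_{32}\Delta_3+\beta_2\beta_3\Delta_2.$$

So $(d,D,d',D')$ identifies the weight fibre with an open subset of the quadric

$$\Delta_1DD'-\Delta_3dd'=\Delta_2(\beta_2\beta_3\Delta_1-\Delta_3).$$

If the right side is nonzero, this quadric is a copy of $SL_2$. The fields $Z_{12},Z_{23}$ are then proportional to its two root fields. Hence $Z_{12}$, $Z_{23}$ and their bracket span $D_J$ outside

$$\mathcal H_J=\{\beta_2\beta_3\Delta_1=\Delta_3\}\subset X(h).$$

The flow of the end node $1$ rescales $\beta_2$ and fixes $\beta_3,\Delta_1,\Delta_3$. So $\mathcal H_J$ is a smooth hypersurface, and $E_1$ is transversal to it. Put $\mathcal H=\bigcup_J\mathcal H_J$.

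*Step 2: outside $\mathcal H$, the $Z_{ij}$ and their iterated brackets span $\ker d\operatorname{wt}$.* Let $\mathcal N$ be the module they generate over the analytic functions on $X(h)\setminus\mathcal H$. By Step 1 it contains all sections of the $D_J$. By ($*$) it is normalized by every $E_k$. It also contains every $[E_i,E_j]$.

Thus $\mathcal N+\sum\mathbb RE_k$ is a Lie algebra containing the $E_k$. By (A1) it spans the tangent space at every point. The $E_k$ are independent modulo $\ker d\operatorname{wt}$, and the assertion follows.

*Step 3: outside a closed semialgebraic set of codimension at least two, the sections of the $D_J$ and their iterated brackets span $\ker d\operatorname{wt}$.* It remains to treat a point $x$ near which $\mathcal H$ coincides with a single $\mathcal H_J$. Let $k$ be an end node of $J$. Let $\mathfrak n$ be the Lie algebra generated by the fields $(\operatorname{ad}E_k)^pZ_{ij}$, over all $p$ and all edges.

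The algebra $\mathfrak n$ is stable under $\operatorname{ad}E_k$. By analyticity, the dimension of its span is therefore constant along each trajectory of $E_k$. The trajectory through $x$ leaves $\mathcal H$. By Step 2, $\mathfrak n$ spans $\ker d\operatorname{wt}$ at $x$. The assertion now follows from ($*$).

*Step 4.* Let $f$ be a bounded invariant Borel function. For $w>W(x)$, let $F_J(x,w)$ be the mean of $f$ over the sphere $\{\operatorname{wt}=\operatorname{wt}(x),\,W=w\}$ in the $J$-leaf of $x$. This function is constant along $D_J$. By Lemma 1.3, $f$ equals its mean almost everywhere on almost every such sphere.

Let $ij$ be an edge of $J$. By (A3) for $GL_3$, the restriction of $W$ to the integral curve of $D_{ij}$ through $x$ has the form $A\kappa+B/\kappa+C$, where $\kappa>0$ and $A,B>0$. So this curve meets $W=w$ in two points $x^\pm_{ij}(w)$. The maps $(x,w)\mapsto x_{ij}^\pm(w)$ are submersions, and hence

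$$F_J(x,w)=f(x^\pm_{ij}(w))\quad\text{for almost all }(x,w).\tag{2.4}$$

Thus $F_J=F_{J'}$ almost everywhere whenever $J$ and $J'$ share an edge. Since the diagram is connected, all the $F_J$ coincide with one function $F$.

As a distribution, $F$ is annihilated by the sections of all the $D_J$, and therefore by their brackets. By (A2), the set $\{W<w\}$ is convex in each weight fibre. In almost every fibre, the exceptional set of Step 3 has codimension at least two and does not disconnect this convex set. So $F$ depends only on $\operatorname{wt}(x)$ and $w$.

Almost every point of $X(h)$ has the form $x_{ij}^\pm(w)$. By (2.4), $f$ is a function of $\operatorname{wt}$ and $W$. Theorem 1.5 is proved.

## 3. Appendix. Definitions of geometric crystals

Let $G$ be a split real reductive group with a pinning. Denote by $x_i$ its simple root subgroups, by $U$ its upper unipotent subgroup, and by $B^-$ the opposite Borel subgroup. Let $\chi:U\to\mathbb R$ be the homomorphism with $\chi(x_i(t))=t$ for all $i$.

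The *positive geometric crystal* is the totally positive part $X$ of $B^-$. Each $g\in X$ is uniquely a product $uh\bar w_0u'$, with $u,u'\in U$ and $h$ in the torus. One sets

$$\operatorname{hw}(g)=h,\qquad W(g)=\chi(u)+\chi(u'),$$

and $\operatorname{wt}(g)$ is the diagonal part of $g$. For $c>0$, the element $e_i^c(g)$ is the unique element of $B^-$ of the form $x_i(t)\,g\,x_i(t')$ with weight $\alpha_i^\vee(c)\operatorname{wt}(g)$.

We use the following known facts; see [2], [6], [14].

**(A1)** The $e_i^c$ are analytic flows on $X$, and the flows of non-adjacent nodes commute. The orbits of the group they generate are the sets $X(h)$. Hence, by Nagano's theorem [16], the Lie algebra generated by the $E_i$ spans every tangent space of $X(h)$.

**(A2)** Each $X(h)$ has a chart $\mathbb R_{>0}^{\ell(w_0)}$ in which $\operatorname{wt}$ is monomial and $W$ is a Laurent polynomial with positive coefficients.

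**(A3)** For $GL_n$, the Gelfand–Tsetlin chart identifies $X$ with $X_n$. It identifies $\operatorname{hw}$, $\operatorname{wt}$ and $W$ with the shape, the weight and the potential (0.1).

For a subdiagram $J$, a *$J$-leaf* is an orbit of the flows $e_j^c$, $j\in J$. Let $L_J$ be the corresponding Levi subgroup. The projection $\pi_J:B^-\to B^-\cap L_J$ preserves total positivity and commutes with these flows.

Every point in the leaf of $g$ has the form $vgv'$ with $v,v'\in U\cap L_J$. By uniqueness in the Bruhat decomposition, $v$ and $v'$ are determined by $v\pi_J(g)v'$. So by (A1), $\pi_J$ identifies the leaf with a highest weight fibre for $L_J$. The two potentials differ by a constant on the leaf, since both change by $\chi(v)+\chi(v')$.

For $J$ of type $A_3$, this identification and (A3) give the action of $G_4$ used to define $\Gamma$.
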